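\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\X{\mathcal X}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\newcommand\Q{\mathcal Q}
\newcommand\A{\mathcal A}
\newcommand\NN{\mathcal N}
\newcommand\Step[1]{\par\medskip\noindent{\sc Step~#1.}\quad}

\begin{document}

\title[Sharp decay for a dissipative Schr\"odinger equation]{Sharp decay of large solutions for a dissipative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q55; secondary 35B40, 35B45}
\keywords{Nonlinear Schr\"odinger equation; dissipative nonlinearity; large data; universal decay estimates}

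\begin{abstract}
We study the equation
\[
i\partial_tu+\partial_x^2u=\lambda|u|^\alpha u
\]
on $\R$, where $\Im\lambda<0$ and $\Re\lambda$ is arbitrary. For $\frac43<\alpha<2$, we prove that every nonzero solution with $\langle x\rangle u(0)\in L^2$ satisfies $c\le t^{1/\alpha}\|u(t)\|_{L^\infty}\le C$ for large $t$, with constants $c,C>0$ that depend only on $\alpha$ and $\lambda$. The upper estimate also holds for the cubic equation. It fails for generic initial values if $\alpha<\frac43$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the large-time behavior of the solutions of
\begin{equation}\tag{NLS}\label{NLS}
\begin{cases}
i\partial_tu+\partial_x^2u=\lambda|u|^\alpha u,\\
u(0,x)=u_0,
\end{cases}
\end{equation}
on $\R$, where $0<\alpha\le2$ and $\lambda\in\C$ satisfies
\begin{equation}\label{Im}
\Im\lambda<0.
\end{equation}
For $\alpha=2$, this equation describes an optical fiber with Kerr effect and two-photon absorption. By~\eqref{Im}, the $L^2$ norm is nonincreasing and the solutions are global.

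The powers $\alpha\le2$ are of long range, and the ordinary differential equation $iu'=\lambda|u|^\alpha u$ suggests the estimate
\begin{equation}\label{dec}
\|u(t)\|_{L^\infty}\le Ct^{-\frac1\alpha}.
\end{equation}
If $\alpha<2$, this is faster than the decay of free solutions. For the heat equation with absorption, \eqref{dec} follows from the maximum principle. For~\eqref{NLS}, it has been obtained under one of two additional hypotheses.

The first is the strong dissipative condition
\begin{equation}\label{sdc}
\frac{\alpha}{2\sqrt{\alpha+1}}|\Re\lambda|\le|\Im\lambda|,
\end{equation}
which makes $\|(x+2it\partial_x)u\|_{L^2}$ nonincreasing. Under~\eqref{sdc}, Kita and Shimomura~\cite{KS2} proved~\eqref{dec} and found the asymptotic profile for arbitrarily large data, when $\alpha$ is equal or close to $2$. The range of $\alpha$ was enlarged in~\cite{JJL}, and Liu and Zhang~\cite{LZ} obtained~\eqref{dec} for $\frac43\le\alpha<2$.

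The second is a restriction on the initial value. Small data are treated in~\cite{Shi,KS1,HLN2}, for $\alpha$ equal or close to the critical power. A class of large data, which are smooth, nonvanishing and strongly oscillating, is treated in every dimension in~\cite{CN,CH,CHN}. In dimension one, Cazenave, Han and Naumkin~\cite{CHN} show that if $\frac23<\alpha<2$, then the corresponding solutions satisfy
\begin{equation}\label{lim}
t\|u(t)\|_{L^\infty}^\alpha\mathop{\longrightarrow}_{t\to\infty}\frac{2-\alpha}{2\alpha|\Im\lambda|}.
\end{equation}

It is pointed out in~\cite{CHN} that the difficulty, when~\eqref{sdc} fails, is to find a priori estimates valid for all solutions. Since then, condition~\eqref{sdc} has been removed from the $L^2$ decay estimate of~\cite{HLN1}, see~\cite{GKS} and the recent work of Kita, Miyazaki and Sato~\cite{KMS}. Those results do not give~\eqref{dec}. To our knowledge, \eqref{dec} was not known for general data and general $\lambda$ for any value of $\alpha$, including $\alpha=2$.

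In this paper we remove both hypotheses. We let
\[
\X=\{u_0;\ \langle x\rangle u_0\in L^2(\R)\},\qquad\|u_0\|_\X=\|\langle x\rangle u_0\|_{L^2},
\]
where $\langle x\rangle=(1+x^2)^{\frac12}$, and we set $J=x+2it\partial_x$. Our main result is the following.

\begin{thm}\label{T1}
Let $\lambda\in\C$ satisfy $\Im\lambda<0$, and let $\frac43<\alpha\le2$. There exists a constant $C=C(\alpha,\lambda)$ with the following property. Given any $u_0\in\X$, the solution $u$ of~\eqref{NLS} satisfies
\begin{gather}
\|u(t)\|_{L^\infty}\le Ct^{-\frac1\alpha},\label{up}\\
\sup_{x_0\in\R}\int_{|x-x_0|\le\sqrt t}|Ju(t)|^2\,dx\le Ct^{\frac32-\frac2\alpha},\label{upJ}
\end{gather}
for all $t\ge T$, where $T$ depends only on $\alpha$, $\lambda$ and $\|u_0\|_\X$.

If, in addition, $\alpha<2$, then there exists $c=c(\alpha,\lambda)>0$ such that for every $u_0\in\X$, $u_0\ne0$,
\begin{gather}
\liminf_{t\to\infty}t^{\frac1\alpha}\|u(t)\|_{L^\infty}\ge c,\label{low}\\
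\limsup_{t\to\infty}t\|u(t)\|_{L^\infty}^\alpha\ge\frac{2-\alpha}{2\alpha|\Im\lambda|}.\label{low2}
\end{gather}
\end{thm}

The exponent $\frac43$ cannot be lowered, as the next result shows.

\begin{thm}\label{T2}
Let $\lambda\in\C$ satisfy $\Im\lambda<0$, and let $0<\alpha<\frac43$. For all $u_0$ in a dense $G_\delta$ subset of $\X$, the solution of~\eqref{NLS} satisfies
\[
\limsup_{t\to\infty}t^{\frac1\alpha}\|u(t)\|_{L^\infty}=\infty .
\]
\end{thm}

\begin{rem}
We make a few comments on these statements.
\begin{enumerate}[{\rm(i)}]
\item The ratio $\Re\lambda/\Im\lambda$ is arbitrary. In particular, Theorem~\ref{T1} covers the focusing equation with very weak dissipation, whose solutions may contain any number of slowly decaying solitons. The initial value may be large, may vanish, and need not belong to $H^1$.

\item The constants $c$ and $C$ do not depend on the solution. Thus, for $\frac43<\alpha<2$, all nonzero solutions have the same rate of decay in $L^\infty$. By~\eqref{low2}, the constant in~\eqref{lim} is the smallest possible value of the upper limit.

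\item By~\eqref{up} and~\eqref{upJ}, the function $t^{1/\alpha}e^{-ix^2/4t}u(t)$, viewed at the scale $\sqrt t$ around any point, eventually stays in a fixed bounded subset of $H^1_{\rm loc}$.

\item Several questions are left open. We treat neither higher dimensions nor the endpoint $\alpha=\frac43$, and we do not determine the asymptotic profile. For $\alpha=2$, we do not decide for which $\lambda$ the rate improves to $(t\log t)^{-1/2}$, as it does under~\eqref{sdc}. Theorem~\ref{T2} concerns the space $\X$, and says nothing about better initial values.
\end{enumerate}
\end{rem}

Let us describe the proof. The pseudo-conformal transformation turns~\eqref{NLS} into a nonautonomous equation for a function $v(s,y)$, where $s=-1/t\uparrow0$. The natural length at time $s$ is $|s|^{1/2}$. The line thus consists of more and more cells, and each of them may carry a structure of the maximal size allowed by~\eqref{up}. Global norms add up all these cells. We use instead quantities that are uniformly local in space, and we estimate them by induction on the scale. After rescaling, each step takes place on a time interval of length less than $1$, and involves a large parameter $L$. There are three ingredients.

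First, a wave of frequency $K$ travels a distance of order $K$ in unit time. We therefore measure the frequencies $K>L$ of $\partial_yv$ on intervals of length $K$, and the remaining ones on intervals of length $L$. Rescaling contracts the resulting quantity when $\alpha>\frac43$.

Second, the linearization of the nonlinear term has a complex-linear part, which is dissipative for every $\lambda$ satisfying~\eqref{Im}, and an antilinear part, which is the reason for condition~\eqref{sdc}. At high frequency the antilinear part oscillates in time, and we remove it by a normal form.

Third, at low frequency we use the local energy. If $\Re\lambda<0$, the dissipation creates energy at a rate $\int|v|^{2\alpha+2}$, which is large when the mass concentrates. We show that the transport of mass needed to sustain such a concentration dissipates more energy than it creates (Proposition~\ref{PQ}). This is where $\alpha\le2$ is essential. The cubic case is borderline, and requires an average over many spatial scales.

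Several of our tools are known. Uniformly local energy estimates are classical for the Ginzburg--Landau equation~\cite{GV}, and have been used for Schr\"odinger equations with bounded data in~\cite{DSS}. The energy of the low frequencies comes from~\cite{CKSTT}, normal forms from~\cite{Sha}, and Strichartz estimates on short time intervals from~\cite{BGT}. The idea of compensating a focusing energy by the dissipation of mass is used in~\cite{KMS}, for global norms.

The paper is organized as follows. Section~\ref{sPrel} contains the notation and some preliminary estimates. In Section~\ref{sMass} we estimate the local mass, and in Section~\ref{sApr} we prove the a priori estimates for one step of the induction. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{sDec} and~\ref{sSmall}.

\section{Preliminary estimates}\label{sPrel}

We write $a=\Re\lambda$, $\kappa=-\Im\lambda>0$ and $F(z)=|z|^\alpha z$. The norm of $L^2(\R)$ is denoted by $\|\cdot\|$, and a prime denotes the derivative in space. The symbol $C_0$ stands for various constants that depend only on $\alpha$ and $\lambda$. Any further dependence is shown by a subscript.

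We first recall the Cauchy theory. It follows from Strichartz's estimates, the decrease of the $L^2$ norm and the inequality $|JF(u)|\le(\alpha+1)|u|^\alpha|Ju|$. See~\cite{Tsu} and~\cite[Chapter~4]{Caz}.

\begin{prop}\label{PC}
Let $0<\alpha\le2$ and $u_0\in\X$. There exists a global solution $u$ of~\eqref{NLS} with $u,Ju\in C([0,\infty),L^2)$. For every $T>0$, it is unique in $L^\infty((0,T),L^2)\cap L^4((0,T),L^\infty)$. Its norm in this space, and the norm of $Ju$ in $L^\infty((0,T),L^2)$, are bounded in terms of $T$ and $\|u_0\|_\X$. Moreover, if $\varphi\in\mathcal S(\R)$ and $\|\varphi\|$ is sufficiently small, then the equation can be solved backwards from $u(1)=\varphi$ down to $t=0$, and $u(0)\in\X$.
\end{prop}

From now until the end of Section~\ref{sDec}, we assume $\frac43<\alpha\le2$ and we set
\[
\gamma=\frac1\alpha-\frac12\in\Bigl[0,\frac14\Bigr),\qquad r=\frac{2\alpha}{4-\alpha}\in(1,2].
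\]
We define $v$ by
\begin{equation}\label{pc}
u(t,x)=t^{-\frac12}e^{i\frac{x^2}{4t}}v\Bigl(-\frac1t,\frac xt\Bigr),\qquad t>0.
\end{equation}
Then $Ju=2it^{-\frac12}e^{i\frac{x^2}{4t}}v'(-\frac1t,\frac xt)$, so that $v\in C((-\infty,0),H^1)$, and
\begin{equation}\tag{NLS$_*$}\label{NLSv}
\partial_sv=iv''-i\lambda c(s)F(v),\qquad c(s)=|s|^{\frac\alpha2-2}.
\end{equation}
This equation is invariant under the scaling
\begin{equation}\label{scal}
v_\mu(s,y)=\mu^{-2\gamma}v(\mu^2s,\mu y),\qquad\mu>0.
\end{equation}
We recall Strichartz's estimate: on any time interval $I$,
\begin{equation}\label{Str}
\|g\|_{L^6(I\times\R)}\le C_0\sup_I\|g\|+C_0\int_I\|\partial_sg-ig''\|\,ds.
\end{equation}
In particular, $v'\in L^6(I\times\R)$ for every compact $I\subset(-\infty,0)$. We also note that
\[
F(v)'=b_1(v)v'+b_2(v)\overline{v'},\qquad b_1(z)=\Bigl(1+\frac\alpha2\Bigr)|z|^\alpha,\quad b_2(z)=\frac\alpha2|z|^{\alpha-2}z^2.
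\]
Since $\alpha>1$, the functions $b_j$ are of class $C^1$, and $|Db_j(z)|\le C_0|z|^{\alpha-1}$.

The letters $K,L$ denote powers of $2$ that are $\ge1$. We fix an even function $p\in C^\infty(\R)$, nonincreasing on $[0,\infty)$, with $p=1$ on $[0,1]$ and $p=0$ on $[2,\infty)$. We let $S_K$ be the Fourier multiplier with symbol $p(\xi/K)$, and $P_K=S_K-S_{K/2}$. These operators commute with complex conjugation. By Littlewood--Paley theory,
\begin{equation}\label{LP}
\|h\|_{L^\ell}^2\le C_0\|S_Lh\|_{L^\ell}^2+C_0\sum_{K>L}\|P_Kh\|_{L^\ell}^2,\qquad \ell=2,6.
\end{equation}
Given a center $y_0\in\R$, which is omitted from the notation, and $R>0$, we set
\[
\chi_R(y)=\Bigl\langle\frac{y-y_0}R\Bigr\rangle^{-1},\qquad\phi=\chi_L^2.
\]
Thus $\int\phi=\pi L$, $|\chi_R'|\le\chi_R/(2R)$, and
\begin{equation}\label{Peetre}
\chi_R(y_1)\le2\Bigl\langle\frac{y-y_1}R\Bigr\rangle\chi_R(y).
\end{equation}
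Covering $\R$ by intervals of length $2L$, we see that if $K\ge L$ and $h\ge0$, then
\begin{equation}\label{cover}
\int\chi_K^2h\le C_0\frac KL\sup_{y_1\in\R}\int_{|y-y_1|\le L}h .
\end{equation}
Finally, we introduce the local average
\[
\A_Kh(y)=\int K\langle K(y-y_1)\rangle^{-4}|h(y_1)|\,dy_1 .
\]

\begin{lem}\label{Lconv}
Let $T_K$ be one of the operators $S_K$, $P_K$, $K^{-1}\partial_yS_K$, $K\partial_y^{-1}P_K$, and let $\ell\in\{2,6\}$. Then
\begin{gather}
|T_Kh|\le C_0\A_Kh,\quad|T_K(\chi_Kh)|\le C_0\chi_K\A_Kh,\quad\|\chi_K\A_Kh\|\le C_0\|\chi_Kh\|,\label{c1}\\
|h-S_Kh|\le C_0K^{-1}\A_K(h'),\label{c2}\\
|[T_K,b]h|+\chi_K^{-1}|[T_K,b](\chi_Kh)|\le C_0K^{-1}\A_K(b')\,\A_Kh,\label{c3}\\
\|[T_K,b]h\|_{L^\ell}\le C_0K^{-1}\|b'\|_{L^\infty}\|h\|_{L^\ell},\label{c4}\\
\|[S_K,\chi_K]h\|\le C_0K^{-2}\|\chi_Kh\|.\label{c5}
\end{gather}
Moreover, if $0<R\le K$, then
\begin{equation}\label{c6}
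\|P_K(\chi_Rh)\|_{L^\ell}\le\|P_K(\chi_Kh)\|_{L^\ell}+C_0(KR)^{-1}\|\chi_Kh\|_{L^\ell}.
\end{equation}
\end{lem}

\begin{proof}
The operator $T_K$ is the convolution with $Kk(K\cdot)$, where $k\in\mathcal S(\R)$. Estimates~\eqref{c1}--\eqref{c3} follow from~\eqref{Peetre} and the inequality
\[
|b(y)-b(y_1)|\le K^{-1}\langle K(y-y_1)\rangle^4\A_K(b')(y),
\]
the powers of $\langle K(y-y_1)\rangle$ being absorbed by $k$. Estimates~\eqref{c4} and~\eqref{c5} follow from~\eqref{c3}, since $\A_K(\chi_K')\le C_0K^{-1}\chi_K$. To prove~\eqref{c6}, we apply~\eqref{c4} with $b=\chi_R/\chi_K$, which satisfies $0<b\le1$ and $|b'|\le1/R$.
\end{proof}

We now define the two quantities that are controlled in the induction. Let $\psi(y)=e^{-|y|}$. For $h\in H^1(\R)$, we define the local mass $m[h]=\psi*|h|^2$, and
\begin{align*}
\K_L(h)&=\sup_{y_0\in\R}\Bigl(\|\chi_Lh'\|^2+\sum_{K>L}\|P_K(\chi_Kh')\|^2\Bigr),\\
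\M_L(h)&=\sup_{y_0\in\R}\int\phi\,m[h]^{r+1}.
\end{align*}
By~\eqref{cover},
\begin{equation}\label{Kbig}
\|\chi_Kh'\|^2\le C_0\frac KL\K_L(h),\qquad K\ge L.
\end{equation}

\begin{lem}\label{LKM}
The following properties hold.
\begin{enumerate}[{\rm(i)}]
\item $\K_L^{1/2}$ and $\M_L^{1/(2r+2)}$ are seminorms bounded by $C_0\|\cdot\|_{H^1}$.
\item If $L\ge2$, then $\K_{L/2}\le2\K_L$ and $\M_{L/2}\le\M_L$.
\item If $Z\ge1$ and $\K_L(h)+\M_L(h)\le Z$, then
\[
\|m[h]\|_{L^\infty}\le C_0Z^{\frac1{r+1}},\qquad\|h\|_{L^\infty}^\alpha\le C_0Z^{\frac23}.
\]
\item Let $\mu<1$ be a power of $2$ and $\widetilde h=\mu^{-2\gamma}h(\mu\,\cdot)$. If $L\ge C_0/\mu$, then
\[
\K_L(\widetilde h)\le3\mu^{1-4\gamma}\K_L(h),\qquad\M_L(\widetilde h)\le\mu^{-7}\M_L(h).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{c4}, $\|P_K(\chi_Kh')\|\le\|P_Kh'\|+C_0K^{-2}\|h'\|$. Together with Young's inequality for $m[h]$, this gives~(i). Property~(ii) holds because $\chi_{L/2}\le\chi_L$ and $\|P_L(\chi_Lh')\|\le\|\chi_Lh'\|$.

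The first estimate in~(iii) holds because $m[h]$ varies by at most a factor $e$ on an interval $U$ of length $1$. On such an interval,
\begin{equation}\label{Agmon}
\|h\|_{L^\infty(U)}^2\le\|h\|_{L^2(U)}^2+2\|h\|_{L^2(U)}\|h'\|_{L^2(U)}.
\end{equation}
Since $r+1=\frac{4+\alpha}{4-\alpha}$, we obtain $\|h\|_{L^\infty}\le C_0Z^{\frac2{4+\alpha}}$. The second estimate follows, because $\frac{2\alpha}{4+\alpha}\le\frac23$.

We prove~(iv). Below, the weights in the right-hand sides are centered at $\mu y_0$. A change of variables gives
\[
\|\chi_L\widetilde h'\|^2\le\mu^{1-4\gamma}\|\chi_Lh'\|^2,\qquad\|P_K(\chi_K\widetilde h')\|^2=\mu^{1-4\gamma}\|P_{K/\mu}(\chi_{\mu K}h')\|^2.
\]
By~\eqref{c6} and~\eqref{Kbig},
\[
\|P_{K/\mu}(\chi_{\mu K}h')\|^2\le2\|P_{K/\mu}(\chi_{K/\mu}h')\|^2+C_0K^{-3}(\mu L)^{-1}\K_L(h),
\]
and the first estimate follows by summation. The second one follows from $m[\widetilde h](y)\le\mu^{-4\gamma-1}m[h](\mu y)$ and $(4\gamma+1)(r+1)\le6$.
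\end{proof}

Given $W\in H^1(\R)$, we write from now on
\begin{equation}\label{mqd}
m=\psi*|W|^2,\qquad q=\psi*|W|^{\alpha+2},\qquad d=|W|^\alpha|W'|^2.
\end{equation}
By Jensen's inequality,
\begin{equation}\label{Jen}
m^{1+\frac\alpha2}\le C_0q.
\end{equation}

\begin{lem}\label{LGN}
For every $\delta>0$ and $W\in H^1(\R)$,
\begin{align}
\int\phi|W|^{\alpha+2}&\le\delta\int\phi|W'|^2+C_\delta\int\phi\,m^{r+1}+C_\delta L,\label{G1}\\
\int\phi|W|^{2\alpha+2}&\le\delta\int\phi\,d+C_\delta\int\phi\,m^rq+C_\delta L.\label{G2}
\end{align}
\end{lem}

\begin{proof}
Let $U$ be a closed interval of length $1$ and $A=\max_U|W|$. Let $m_U$, $q_U$, $d_U$ be the integrals over $U$ of $|W|^2$, $|W|^{\alpha+2}$, $d$. On $U$, the weight $\phi$ is comparable to a constant, $m_U\le em$ and $q_U\le eq$. It therefore suffices to prove the corresponding unweighted inequalities on $U$.

By~\eqref{Agmon} and Young's inequality,
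\[
q_U\le A^\alpha m_U\le C_0m_U^{1+\frac\alpha2}+C_0m_U^{1+\frac\alpha4}\|W'\|_{L^2(U)}^{\frac\alpha2}\le\delta\|W'\|_{L^2(U)}^2+C_\delta(m_U^{r+1}+1).
\]
This gives~\eqref{G1}.

Next, let $R>8$. Suppose first that $A^\alpha\le R(1+m_U^r)$. Considering separately the cases $m_U\ge1$ and $m_U<1$, we obtain $\int_U|W|^{2\alpha+2}\le C_R(m_U^rq_U+1)$.

Suppose now that $A^\alpha>R(1+m_U^r)$. Then $A^2>8m_U$ and $A^{4-\alpha}\ge Rm_U^2$. The subset of $U$ where $|W|>A/2$ has measure at most $4m_U/A^2<\frac12$. Hence $|W|$ passes from $A$ to $A/2$, while staying $\ge A/2$, on an interval of length at most $4m_U/A^2$. The Cauchy--Schwarz inequality on that interval gives $A^{\alpha+4}\le C_0m_Ud_U$. Therefore
\[
\int_U|W|^{2\alpha+2}\le A^{2\alpha}m_U\le C_0m_U^2A^{\alpha-4}d_U\le C_0R^{-1}d_U .
\]
Taking $R$ large, we obtain~\eqref{G2}.
\end{proof}

\section{An estimate of the local mass}\label{sMass}

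The energy identity will provide control of $\int\phi\,d$, at the cost of the last terms in~\eqref{G1} and~\eqref{G2}. In this section we show that these terms are controlled in turn by an arbitrarily small multiple of $\int\phi\,d$. We consider a solution $W\in C^1(I,H^2)$ of
\begin{equation}\label{eqW}
\partial_sW=iW''-i\lambda c(s)F(W)+G
\end{equation}
on an interval $I\subset[-1,0)$, where $G\in C(I,L^2)$. Note that $c\ge1$ on $I$.

\begin{prop}\label{PQ}
Given $0<\varepsilon<1$, there exists $C_\varepsilon\ge1$ with the following property. For all $L\ge C_\varepsilon$ and $y_0\in\R$, there is a functional $\Q_\varepsilon$ such that
\begin{equation}\label{Q1}
\frac1\varepsilon\int\phi\,m^{r+1}\le\Q_\varepsilon(W)\le C_\varepsilon\int\phi\,m^{r+1},
\end{equation}
and such that every solution of~\eqref{eqW} satisfies
\begin{equation}\label{Q2}
\frac d{ds}\Q_\varepsilon(W)+\frac1\varepsilon\int\phi\,m^rq\le\kappa\int\phi\,d+C_\varepsilon L+C_\varepsilon\mathcal G,
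\end{equation}
where $\mathcal G=\|m\|_{L^\infty}^{r/2}\bigl(\int\phi\,m^{r+1}\bigr)^{1/2}\|\chi_LG\|$.
\end{prop}

\begin{proof}
Let $B>0$ and the integer $n\ge1$ be chosen below, and assume $L\ge4^n$. The index $\nu$ runs over $\{1,2,4,\dots,2^{n-1}\}$. We set
\[
\psi_\nu=\psi(\cdot/\nu),\qquad m_\nu=\psi_\nu*|W|^2,\qquad q_\nu=\psi_\nu*|W|^{\alpha+2},
\]
and
\[
\Q=B\sum_\nu\frac1\nu\int\phi\,m_\nu^{r+1},\qquad\mathcal D=\sum_\nu\frac1\nu\int\phi\,m_\nu^rq_\nu .
\]

\Step1 Comparison with the unit scale.\quad
For all $y,z\in\R$,
\[
\sup_{|y_1-y|\le\nu}\psi(y_1-z)+\int_{|y_1-y|\le\nu}\psi(y_1-z)\,dy_1\le C_0\psi_\nu(y-z).
\]
Consequently,
\[
\int_{|y_1-y|\le\nu}m^{r+1}\,dy_1\le C_0m_\nu^{r+1}(y),\qquad\int_{|y_1-y|\le\nu}m^rq\,dy_1\le C_0(m_\nu^rq_\nu)(y).
\]
We multiply by $\nu^{-1}\phi(y)$, integrate in $y$, and sum over $\nu$. Since $\nu\le L$, this gives
\begin{equation}\label{Qlow}
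Bn\int\phi\,m^{r+1}\le C_0\Q,\qquad n\int\phi\,m^rq\le C_0\mathcal D .
\end{equation}
Conversely, $m_\nu\le C_0\psi_\nu*m$. Using~\eqref{Peetre}, we deduce that
\begin{equation}\label{Qup}
\|m_\nu\|_{L^\infty}\le C_n\|m\|_{L^\infty},\qquad\int\phi\,m_\nu^{r+1}\le C_n\int\phi\,m^{r+1}.
\end{equation}

\Step2 The time derivative.\quad
Let $j=2\Im(\overline WW')$. It follows from~\eqref{eqW} that
\[
\partial_sm_\nu=-2\kappa c\,q_\nu-\psi_\nu'*j+2\psi_\nu*\Re(\overline WG).
\]
The last term is at most $2m_\nu^{1/2}(\psi_\nu*|G|^2)^{1/2}$. By the Cauchy--Schwarz inequality and~\eqref{Qup},
\begin{equation}\label{Qder}
\frac{d\Q}{ds}\le(r+1)B(-2\kappa\mathcal D+\mathcal F)+C_{B,n}\mathcal G,\qquad\mathcal F=\sum_\nu\frac1\nu\int\phi\,m_\nu^r|\psi_\nu'*j| .
\end{equation}
We claim that $B$ and $n$ can be chosen so that $Bn$ is as large as we wish and
\begin{equation}\label{claimF}
(r+1)B\mathcal F\le(r+1)B\kappa\mathcal D+\kappa\int\phi\,d+C_{B,n}L .
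\end{equation}
The proposition then follows from~\eqref{Qlow}, \eqref{Qup} and~\eqref{Qder}.

\Step3 Proof of~\eqref{claimF} when $\alpha<2$.\quad
We take $n=1$ and $B$ arbitrarily large. By the Cauchy--Schwarz and Jensen inequalities,
\[
|\psi'*j|\le2(\psi*|W|^{2-\alpha})^{\frac12}(\psi*d)^{\frac12}\le C_0m^{\frac{2-\alpha}4}(\psi*d)^{\frac12}.
\]
Since $\int\phi\,(\psi*d)\le C_0\int\phi\,d$, we obtain
\[
(r+1)B\mathcal F\le\kappa\int\phi\,d+C_B\int\phi\,m^{2r+1-\frac\alpha2}.
\]
Because $\alpha<2$, we have $r<\alpha$, that is, $2r+1-\frac\alpha2<r+1+\frac\alpha2$. Hence~\eqref{claimF} follows from~\eqref{Jen} and Young's inequality.

\Step4 Proof of~\eqref{claimF} when $\alpha=2$.\quad
Here $r=2$, $j^2\le4d$ and $m_\nu^2\le2\nu q_\nu$. Therefore
\[
\mathcal F\le\Bigl(\sum_\nu\frac1{\nu^2}\int\phi\,m_\nu^4\Bigr)^{\frac12}\Bigl(\sum_\nu\|\chi_L\,\psi_\nu'*j\|^2\Bigr)^{\frac12}\le(2\mathcal D)^{\frac12}\Bigl(\sum_\nu\|\chi_L\,\psi_\nu'*j\|^2\Bigr)^{\frac12}.
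\]
We have $|\chi_L(y)-\chi_L(z)|\le L^{-1}|y-z|\langle y-z\rangle\chi_L(z)$, so that
\[
\|\chi_L\,\psi_\nu'*j-\psi_\nu'*(\chi_Lj)\|\le C_0\nu^2L^{-1}\|\chi_Lj\| .
\]
The Fourier transform of $\psi_\nu'$ is $2i\nu\xi/(1+\nu^2\xi^2)$. The sum over $\nu$ of the squares of the moduli of these functions is bounded independently of $\xi$ and $n$. By Plancherel's theorem, and since $L\ge4^n$,
\[
\sum_\nu\|\chi_L\,\psi_\nu'*j\|^2\le C_0\|\chi_Lj\|^2\le C_0\int\phi\,d .
\]
Thus $\mathcal F\le\kappa\mathcal D+C_0\int\phi\,d$, where $C_0$ does not depend on $n$. We fix $B=\kappa/(3C_0)$, and then~\eqref{claimF} holds for every $n$.
\end{proof}

\section{A priori estimates for~\eqref{NLSv}}\label{sApr}

Given constants $\Lambda\ge1$ and $0<\eta\le1$, we say that $h\in H^1(\R)$ satisfies $(\mathrm P_L)$ if
\[
\K_L(h)\le\Lambda L\quad\text{and}\quad\M_L(h)\le\eta\Lambda L .
\]
The following proposition is the induction step. It is the core of the paper.

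\begin{prop}\label{Pmain}
There exist $0<\mu\le\frac12$, $\eta$, $\Lambda$, $\Theta$ and $L_0\ge2$, depending only on $\alpha$ and $\lambda$, with the following property. Let $L\ge L_0$, and let $v\in C([-1,0),H^1)$ be a solution of~\eqref{NLSv} such that $v(-1)$ satisfies $(\mathrm P_L)$. Then
\begin{equation}\label{concl}
\K_L(v(s))+\M_L(v(s))\le\Theta L\quad\text{for }-1\le s\le-\mu^2,
\end{equation}
and $v_\mu(-1)$ satisfies both $(\mathrm P_L)$ and $(\mathrm P_{L/2})$.
\end{prop}

\begin{proof}
The constants will be chosen in the order $\mu$, $\eta$, $\Lambda$, $\Theta$, $L_0$, and $\mu$ will be a power of $2$. We recall that $C_0$ depends on none of them. We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $\alpha,\lambda,\mu,\eta,\Lambda,\Theta$, but not on $L$, $K$, $y_0$, $v$ or the time interval. We increase $L_0$ whenever necessary.

Let $f=v'$ and $I=[-1,s_1]$, where $s_1\le-\mu^2$. On $I$ we have $1\le c\le C_\mu$ and $|\partial_sc|\le C_\mu$. We use the uniformly local norms
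\[
[h]_\ell=\sup_{y_1\in\R}\|h\|_{L^\ell(I\times(y_1-L,y_1+L))}.
\]
They satisfy H\"older's inequality. They are invariant under translations, so that $[\A_Kh]_\ell\le C_0[h]_\ell$. Moreover, by~\eqref{cover},
\begin{equation}\label{cover2}
\|\chi_Kh\|_{L^\ell(I\times\R)}\le C_0(K/L)^{\frac1\ell}[h]_\ell,\qquad \ell\in\{2,6\},\ K\ge L.
\end{equation}
We assume that
\begin{equation}\label{BA}
\sup_I\bigl(\K_L(v)+\M_L(v)\bigr)\le\Theta L,\qquad[v]_{2\alpha+2}^{2\alpha+2}\le\Theta L,\qquad[f]_6\le L^{\frac58}.
\end{equation}
In Steps~1--5 we show that these three inequalities then hold with their right-hand sides divided by $2$. The left-hand sides are finite and continuous in $s_1$, by Lemma~\ref{LKM}~(i) and~\eqref{Str}. If $\Theta\ge4\Lambda$, the inequalities are strict for $s_1=-1$. It will follow that~\eqref{BA} holds with $s_1=-\mu^2$.

\Step1 First consequences of~\eqref{BA}.\quad
By Lemma~\ref{LKM}~(iii) and~\eqref{Kbig},
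\begin{equation}\label{sup}
\|v\|_{L^\infty}^\alpha\lesssim L^{\frac23},\qquad\|\chi_Kf\|\lesssim K^{\frac12}\quad(K\ge L).
\end{equation}
For $K\ge L$, we set $V_K=|v|+\A_Kv$ and
\[
\NN_K=\A_K(|v|^{\alpha-1}f)\,\A_Kf+V_K^{\alpha-1}(\A_Kf)^2 .
\]
We have $[V_K]_{2\alpha+2}^{2\alpha+2}\lesssim L$. Both $6(\alpha-1)$ and $3\alpha$ are at most $2\alpha+2$, so that
\begin{equation}\label{Vp}
[V_K^{\alpha-1}]_6\lesssim L^{\frac16},\qquad[V_K^\alpha]_3\lesssim L^{\frac13}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{NK}
[\NN_K]_2\lesssim L^{\frac16+\frac54}=L^{\frac{17}{12}}.
\end{equation}
We let $e_K(s)=K^{-1}\|\chi_K\NN_K(s)\|+K^{-\frac32}$. It follows from~\eqref{cover2} and~\eqref{NK} that
\begin{equation}\label{eK}
\int_Ie_K\lesssim\delta_K:=(L/K)^{\frac12}L^{\frac5{12}},\qquad\sum_{K\ge L}\delta_K^2=2L^{\frac56}.
\end{equation}

Next, we fix $y_0$, and we set $T_L=S_L$, $T_K=P_K$ for $K>L$, and $g_K=T_K(\chi_Kf)$. Differentiating~\eqref{NLSv}, we see that $g=g_K$ satisfies
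\begin{equation}\label{eqg}
R:=\partial_sg-ig''=-i\lambda c\,\bigl(b_1(v)g+b_2(v)\overline g\bigr)+h_1+h_2,
\end{equation}
where
\begin{align*}
h_1&=-iT_K\bigl(2(\chi_K'f)'-\chi_K''f\bigr),\\
h_2&=-i\lambda c\,\bigl([T_K,b_1(v)](\chi_Kf)+[T_K,b_2(v)](\chi_K\overline f)\bigr).
\end{align*}
We write $\chi_K'=\theta\chi_K$, so that $|\theta|\le K^{-1}$ and $|\theta'|\le K^{-2}$. The symbol of $T_K$ is supported in $|\xi|\le2K$. Hence, by~\eqref{c4},
\[
\|h_1\|\le4K\|T_K(\theta\chi_Kf)\|+C_0K^{-2}\|\chi_Kf\|\le4\|g\|+C_0K^{-2}\|\chi_Kf\| .
\]
Moreover, $|h_2|\lesssim K^{-1}\chi_K\NN_K$ by~\eqref{c3}. Using~\eqref{sup}, we conclude that
\begin{equation}\label{hR}
\|h_1+h_2\|\le4\|g\|+Ce_K,\qquad\|R\|\lesssim L^{\frac23}\|g\|+e_K,
\end{equation}
where $C\lesssim1$.

\Step2 Control of the high frequencies.\quad
Let $K>L$, $g=g_K$ and $N_K=\sup_I\|g\|$. We have $\Re(-i\lambda)=-\kappa<0$ and $b_1\ge0$. It therefore follows from~\eqref{eqg} and~\eqref{hR} that
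\begin{equation}\label{dg}
\frac d{ds}\|g\|^2\le2\Re\Bigl(-i\lambda\int c\,b_2(v)\overline g^2\Bigr)+8\|g\|^2+Ce_K\|g\| .
\end{equation}
We claim that for all $s\in I$,
\begin{equation}\label{NF}
\Bigl|\int_{-1}^s\int c\,b_2(v)\overline g^2\Bigr|\lesssim L^{-\frac23}N_K^2+\delta_KN_K .
\end{equation}
To prove this, let $\beta=c\,b_2(S_Kv)$ and $\zeta=\partial_y^{-1}g$. The Fourier transforms of $g$ and $R$ vanish for $|\xi|\le K/2$. Together with~\eqref{c1}, this gives
\[
\|\zeta\|\le2K^{-1}\|g\|,\qquad\|\partial_y^{-1}R\|\le2K^{-1}\|R\|,\qquad|g|+K|\zeta|\lesssim\chi_K\A_Kf .
\]
Furthermore, $\partial_sS_Kv=i(S_Kf)'-i\lambda cS_KF(v)$. By~\eqref{c1}, \eqref{c2} and~\eqref{sup},
\begin{gather*}
|\beta|\lesssim L^{\frac23},\qquad K|c\,b_2(v)-\beta|+|\beta'|\lesssim V_K^{\alpha-1}\A_Kf,\\
|\partial_s\beta|\lesssim KV_K^{\alpha-1}\A_Kf+L^{\frac43}.
\end{gather*}
Since $\partial_s\zeta=ig'+\partial_y^{-1}R$, an integration by parts yields
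\[
\frac d{ds}\int\beta\overline\zeta^2=2i\int\beta\overline g^2+2i\int\beta'\,\overline\zeta\,\overline g+\int(\partial_s\beta)\overline\zeta^2+2\int\beta\,\overline\zeta\;\overline{\partial_y^{-1}R}.
\]
The preceding estimates and~\eqref{hR} show that
\begin{align*}
\int|c\,b_2(v)-\beta||g|^2+\int|\beta'||\zeta||g|&\lesssim K^{-1}\int\chi_K\NN_K|g|\le e_K\|g\|,\\
\int|\partial_s\beta||\zeta|^2&\lesssim\int\chi_K\NN_K|\zeta|+L^{\frac43}\|\zeta\|^2\lesssim e_K\|g\|+L^{-\frac23}\|g\|^2,\\
\int|\beta||\zeta||\partial_y^{-1}R|+\int|\beta||\zeta|^2&\lesssim L^{\frac23}K^{-2}\|g\|(\|R\|+\|g\|)\lesssim e_K\|g\|+L^{-\frac23}\|g\|^2.
\end{align*}
Integrating in time and using~\eqref{eK}, we obtain~\eqref{NF}.

By~\eqref{dg}, \eqref{NF} and Gronwall's lemma,
\[
N_K^2\le e^8\|g_K(-1)\|^2+C(L^{-\frac23}N_K^2+\delta_KN_K).
\]
For $L$ large, it follows that $N_K^2\le2e^8\|g_K(-1)\|^2+C\delta_K^2$. We sum over $K$ and use $(\mathrm P_L)$ and~\eqref{eK}. For $L$ large, this gives
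\begin{equation}\label{high}
\sum_{K>L}\sup_I\|g_K\|^2\le C_0\Lambda L .
\end{equation}

\Step3 Control of $[f]_6$.\quad
Let $K\ge L$. We divide $I$ into at most $2L^{2/3}$ intervals of length at most $L^{-2/3}$. On each of them, \eqref{Str}, \eqref{hR} and~\eqref{eK} bound the $L^6$ norm of $g_K$ by $C(\sup_I\|g_K\|+\delta_K)$. Thus
\[
\|g_K\|_{L^6(I\times\R)}\lesssim L^{\frac19}\Bigl(\sup_I\|g_K\|+\delta_K\Bigr).
\]
Note that $\|g_L\|\lesssim L^{1/2}$ by~\eqref{sup}. We apply~\eqref{LP}, Minkowski's inequality and~\eqref{c6}, and then~\eqref{high} and~\eqref{cover2}. We obtain
\[
\|\chi_Lf\|_{L^6(I\times\R)}^2\lesssim\sum_{K\ge L}\|g_K\|_{L^6(I\times\R)}^2+\sum_{K>L}(KL)^{-2}(K/L)^{\frac13}L^{\frac54}\lesssim L^{\frac{11}9}.
\]
Since $y_0$ is arbitrary and $\frac{11}{18}<\frac58$, we conclude that $[f]_6\le\frac12L^{5/8}$ for $L$ large.

\Step4 Control of the low frequencies.\quad
Let $W=S_Lv$, and define $m,q,d$ by~\eqref{mqd}. Then $W$ solves~\eqref{eqW} with
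\[
G=-i\lambda c\,\bigl(S_LF(v)-F(W)\bigr).
\]
We first estimate $G$. Inserting $F(v)$ and using~\eqref{c2}, \eqref{Vp} and~\eqref{BA}, we find
\begin{equation}\label{G0}
|G|\lesssim L^{-1}\bigl(\A_L(|v|^\alpha f)+V_L^\alpha\A_Lf\bigr),\qquad[G]_2\lesssim L^{-1+\frac13+\frac58}\le1 .
\end{equation}
With $f_1=f$ and $f_2=\overline f$, we have
\[
G'=-i\lambda c\sum_{k=1}^2\Bigl([S_L,b_k(v)]f_k+\bigl(b_k(v)-b_k(W)\bigr)S_Lf_k\Bigr).
\]
Hence, by~\eqref{c1}--\eqref{c3} and~\eqref{NK},
\begin{equation}\label{G1d}
|G'|\lesssim L^{-1}\NN_L,\qquad[G']_2\lesssim L^{\frac5{12}}.
\end{equation}

We next compare $W$ with $v$. By~\eqref{c1}, \eqref{c2} and the identity $W''=\partial_yS_{2L}W'$,
\begin{equation}\label{Wv}
\|\chi_LW'\|\le C_0\|\chi_Lf\|,\quad\|\chi_LW''\|\le C_0L\|\chi_LW'\|,\quad\|\chi_L(v-W)\|\lesssim L^{-\frac12}.
\end{equation}
The last estimate holds for every $y_0$. Thus $m[v-W]\le1$ for $L$ large, and so
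\begin{equation}\label{mm}
m\le2m[v]+2,\qquad m[v]\le2m+2.
\end{equation}
Since $r\le2$, it follows from~\eqref{mm}, Lemma~\ref{LKM}~(iii) and~\eqref{G0} that the quantity $\mathcal G$ in~\eqref{Q2} satisfies
\begin{equation}\label{Gcal}
\int_I\mathcal G\lesssim L^{\frac13+\frac12}=L^{\frac56}.
\end{equation}

We now consider the local energy
\[
E=\int\phi\Bigl(|W'|^2+\frac{2ac}{\alpha+2}|W|^{\alpha+2}\Bigr).
\]
We write $\partial_sW=iH+Z$, where $H=W''-acF(W)$ and $Z=-\kappa cF(W)+G$. Integrating by parts the terms that contain $H$, we obtain
\[
\frac{dE}{ds}=2\Im\int\phi'\,\overline{W'}H+2\Re\int\phi\bigl(\overline{W'}Z'+ac\,\overline{F(W)}Z\bigr)+\frac{2a\,\partial_sc}{\alpha+2}\int\phi|W|^{\alpha+2}.
\]
We have $\Re(\overline{W'}F(W)')\ge(b_1(W)-|b_2(W)|)|W'|^2=d$. Moreover, $|\phi'|\le\phi/L$, so that $\int|\phi'||W'||W''|\le C_0\int\phi|W'|^2$ by~\eqref{Wv}. Therefore
\[
\frac{dE}{ds}\le-2\kappa\int\phi\,d+C_0\int\phi|W'|^2+C_\mu\int\phi|W|^{2\alpha+2}+C_\mu L+\mathcal E,
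\]
where $\mathcal E=C_\mu\int\phi\,(|W'||G'|+|W|^{\alpha+1}|G|)$. By~\eqref{BA}, \eqref{G0} and~\eqref{G1d},
\begin{equation}\label{Ecal}
\int_I\mathcal E\lesssim L^{\frac{11}{12}}.
\end{equation}
By Lemma~\ref{LGN}, there is $\Gamma\ge1$, depending only on $\alpha,\lambda,\mu$, such that
\begin{gather*}
\Bigl|E-\int\phi|W'|^2\Bigr|\le\frac12\int\phi|W'|^2+\Gamma\int\phi\,m^{r+1}+\Gamma L,\\
\frac{dE}{ds}+\frac{3\kappa}2\int\phi\,d+\int\phi|W|^{2\alpha+2}\le C_0\int\phi|W'|^2+\Gamma\int\phi\,m^rq+\Gamma L+\mathcal E.
\end{gather*}
We apply Proposition~\ref{PQ} with $\varepsilon=1/(2\Gamma)$, and we fix $\eta=1/C_\varepsilon$. Both depend only on $\alpha,\lambda,\mu$. Setting $\mathcal L=E+\Q_\varepsilon(W)+\Gamma L$, we obtain
\begin{gather*}
\frac12\bigl(\|\chi_LW'\|^2+\Q_\varepsilon(W)\bigr)\le\mathcal L\le\frac32\bigl(\|\chi_LW'\|^2+\Q_\varepsilon(W)\bigr)+2\Gamma L,\\
\frac{d\mathcal L}{ds}+\frac\kappa2\int\phi\,d+\int\phi|W|^{2\alpha+2}\le C_0\mathcal L+C_\mu L+\mathcal E+C_\mu\mathcal G .
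\end{gather*}
By $(\mathrm P_L)$, \eqref{Wv}, \eqref{mm}, \eqref{Q1} and the choice of $\eta$, we have $\mathcal L(-1)\le C_0\Lambda L+C_\mu L$. We require $\Lambda\ge C_\mu$. By Gronwall's lemma, \eqref{Gcal} and~\eqref{Ecal}, we conclude that for $L$ large,
\begin{equation}\label{lowf}
\sup_I\Bigl(\|\chi_LW'\|^2+\int\phi\,m^{r+1}\Bigr)+\int_I\int\phi\,\bigl(d+|W|^{2\alpha+2}\bigr)\le C_0\Lambda L .
\end{equation}

\Step5 Improvement of~\eqref{BA}.\quad
By~\eqref{LP}, \eqref{c5}, \eqref{c6} and~\eqref{sup},
\[
\|\chi_Lf\|^2\le C_0\|\chi_LW'\|^2+C_0\sum_{K>L}\|g_K\|^2+CL^{-3}.
\]
By~\eqref{sup} and~\eqref{Wv}, $\int\phi|v-W|^{2\alpha+2}\lesssim L^{\frac43-1}$. We combine these estimates with~\eqref{high}, \eqref{mm} and~\eqref{lowf}, and take the supremum over $y_0$. For $L$ large, we obtain
\begin{equation}\label{impr}
\sup_I\bigl(\K_L(v)+\M_L(v)\bigr)+[v]_{2\alpha+2}^{2\alpha+2}\le C_*\Lambda L,
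\end{equation}
where $C_*\ge2$ depends only on $\alpha$ and $\lambda$. We fix $\Theta=2C_*\Lambda$. Together with Step~3, this is the desired improvement. Hence all the preceding estimates hold on $I=[-1,-\mu^2]$, and~\eqref{concl} is proved.

\Step6 The local mass at the final time.\quad
We apply Proposition~\ref{PQ} a second time, with a parameter $\sigma\in(0,1)$ in place of $\varepsilon$. It will be chosen in terms of $\alpha,\lambda,\mu$ only. Let $\omega>0$ be such that $e^{-\omega/2}C_\sigma\le1$, where $C_\sigma$ is the constant in~\eqref{Q1}. By~\eqref{Q1}, \eqref{Jen} and Young's inequality, $\omega\Q_\sigma(W)\le\int\phi\,m^rq+C_\sigma'L$. Thus~\eqref{Q2} yields
\[
\frac d{ds}\Q_\sigma(W)+\omega\Q_\sigma(W)\le\kappa\int\phi\,d+C_\sigma'L+C_\sigma\mathcal G,
\]
with a new constant $C_\sigma'$ of the same type. We integrate over $I$, whose length is at least $\frac12$. Using~\eqref{lowf} and~\eqref{Gcal}, we obtain for $L$ large
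\[
\Q_\sigma(W(-\mu^2))\le C_0\Lambda L+C_\sigma'L .
\]
By~\eqref{Q1} and~\eqref{mm}, it follows that
\begin{equation}\label{Mend}
\M_L(v(-\mu^2))\le(C_0\sigma\Lambda+C_\sigma'')L .
\end{equation}

\Step7 Conclusion.\quad
Since $\alpha>\frac43$, we have $1-4\gamma>0$. We first fix $\mu$ so that $3C_*\mu^{1-4\gamma}\le\frac14$. This determines $\eta$. We then fix $\sigma$, and after it $\Lambda$, so that the requirement of Step~4 is met and the right-hand side of~\eqref{Mend} is at most $\frac12\mu^7\eta\Lambda L$. Finally, we fix $L_0$. By~\eqref{impr}, \eqref{Mend} and Lemma~\ref{LKM}~(iv),
\[
\K_L(v_\mu(-1))\le\frac14\Lambda L,\qquad\M_L(v_\mu(-1))\le\frac12\eta\Lambda L .
\]
Thus $v_\mu(-1)$ satisfies $(\mathrm P_L)$, and also $(\mathrm P_{L/2})$ by Lemma~\ref{LKM}~(ii).
\end{proof}

\section{Decay for~\eqref{NLSv} and proof of Theorem~\ref{T1}}\label{sDec}

We now iterate Proposition~\ref{Pmain} to obtain upper estimates. We then use them to bound the flux of mass, which gives the lower estimates.

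\begin{prop}\label{Pup}
There exists $C_1=C_1(\alpha,\lambda)$ such that every solution $v\in C([-1,0),H^1)$ of~\eqref{NLSv} satisfies
\begin{equation}\label{vup}
\|v(s)\|_{L^\infty}\le C_1|s|^\gamma,\qquad\sup_{y_0\in\R}\int_{|y-y_0|\le|s|^{1/2}}|v'(s)|^2\le C_1^2|s|^{2\gamma-\frac12}
\end{equation}
for $s_*\le s<0$, where $s_*\in[-1,0)$ depends only on $\alpha,\lambda$ and an upper bound for $\|v(-1)\|_{H^1}$.
\end{prop}

\begin{proof}
By Lemma~\ref{LKM}~(i), $v(-1)$ satisfies $(\mathrm P_L)$ with $L=2^{n_0}L_0$, where $n_0$ depends only on the stated quantities. We apply Proposition~\ref{Pmain} successively to $v,v_\mu,v_{\mu^2},\dots$, and we divide $L$ by $2$ at each of the first $n_0$ steps. It follows that $v_{\mu^n}(-1)$ satisfies $(\mathrm P_{L_0})$ for every $n\ge n_0$. By~\eqref{concl} and Lemma~\ref{LKM}~(iii), the quantities $\|v_{\mu^n}\|_{L^\infty}$ and $\K_{L_0}(v_{\mu^n})$ are bounded on $[-1,-\mu^2]$ by a constant that depends only on $\alpha$ and $\lambda$. In view of~\eqref{scal}, this is~\eqref{vup} for $-\mu^{2n}\le s\le-\mu^{2n+2}$. We take $s_*=-\mu^{2n_0}$.
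\end{proof}

\begin{prop}\label{Plow}
Assume $\alpha<2$. There exists $c_1=c_1(\alpha,\lambda)>0$ with the following property. If $v\in C([-1,0),H^1)$ is a solution of~\eqref{NLSv} with $v(-1)\ne0$, and if $A(s)=|s|^{-\gamma}\|v(s)\|_{L^\infty}$, then
\[
\limsup_{s\uparrow0}\kappa A(s)^\alpha\ge\gamma,\qquad\liminf_{s\uparrow0}A(s)\ge c_1 .
\]
\end{prop}

\begin{proof}
Here $\gamma>0$. Note that $c(s)\|v(s)\|_{L^\infty}^\alpha=A(s)^\alpha/|s|$. In particular, $\frac d{ds}\|v\|^2\ge-2\kappa A^\alpha|s|^{-1}\|v\|^2$, so that $v(s)\ne0$ for all $s$.

\Step1 A lower bound for the local mass.\quad
Let $R\ge2$, $y_0\in\R$, $\theta=(1-|y-y_0|/R)_+$ and $n(s)=\|\theta v(s)\|$. We have
\[
\frac d{ds}n^2=4\Im\int\theta\theta'\,\overline vv'-2\kappa c\int\theta^2|v|^{\alpha+2}.
\]
Let $s\ge s_*$. Covering the support of $\theta$ by intervals of length $2|s|^{1/2}$, we deduce from~\eqref{vup} that $\int_{|y-y_0|\le R}|v'|^2\le2C_1^2R|s|^{2\gamma-1}$. Hence, wherever $n>0$,
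\[
\frac{dn}{ds}\ge-\frac{\kappa A^\alpha}{|s|}\,n-3C_1R^{-\frac12}|s|^{\gamma-\frac12}.
\]
Suppose that $\kappa A^\alpha\le\sigma<\gamma$ on an interval $[s_1,s]$, with $s_1\ge s_*$. We multiply the inequality by $|s|^{-\sigma}$ and integrate. Since $n(s)\le R^{1/2}A(s)|s|^\gamma$, we obtain
\begin{equation}\label{Alow}
R^{\frac12}A(s)|s|^{\gamma-\sigma}\ge|s_1|^{-\sigma}n(s_1)-6C_1R^{-\frac12}.
\end{equation}

\Step2 The upper limit.\quad
If $\limsup\kappa A^\alpha<\gamma$, then there exist $\sigma<\gamma$ and $s_1$ such that~\eqref{Alow} holds for all $s\in(s_1,0)$. As $R\to\infty$, the right-hand side tends to $|s_1|^{-\sigma}\|v(s_1)\|>0$. We fix $R$ so that it is positive. As $s\uparrow0$, the left-hand side tends to $0$, which is absurd.

\Step3 The lower limit.\quad
Let $A_0=(\gamma/2\kappa)^{1/\alpha}$. By Step~2, there is $s_0\ge s_*$ with $A(s_0)>A_0$. Consider any $s>s_0$ such that $A(s)<A_0$, and let $s_1\in(s_0,s)$ be the last time before $s$ at which $A=A_0$. The scaling~\eqref{scal} preserves~\eqref{vup} and the values of $A$, so we may assume $s_1=-1$.

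Choose $y_0$ such that $|v(-1,y_0)|=A_0$. By~\eqref{vup}, $|v(-1,y)|\ge A_0/2$ whenever $|y-y_0|\le\min\{1,A_0^2/(4C_1^2)\}$. Thus $n(-1)\ge c_0$ for all $R\ge2$, where $c_0>0$ depends only on $\alpha$ and $\lambda$. We fix $R=2+(12C_1/c_0)^2$ and apply~\eqref{Alow} with $\sigma=\gamma/2$. This gives $A(s)\ge\frac12c_0R^{-1/2}$. The result follows, with $c_1=\min\{A_0,\frac12c_0R^{-1/2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T1}$]
Let $v$ be defined by~\eqref{pc}. By Proposition~\ref{PC}, $\|v(-1)\|_{H^1}$ is bounded in terms of $\|u_0\|_\X$. With $s=-1/t$ and $y_0=x_0/t$, we have
\[
t^{\frac1\alpha}\|u(t)\|_{L^\infty}=|s|^{-\gamma}\|v(s)\|_{L^\infty},\qquad\int_{|x-x_0|\le\sqrt t}|Ju(t)|^2=4\int_{|y-y_0|\le|s|^{1/2}}|v'(s)|^2.
\]
Thus~\eqref{up} and~\eqref{upJ} follow from Proposition~\ref{Pup}.

If $u_0\ne0$, then $v(-1)\ne0$, because $\frac d{dt}\|u\|^2\ge-2\kappa\|u\|_{L^\infty}^\alpha\|u\|^2$ and $\|u\|_{L^\infty}^\alpha$ is locally integrable. Since $\frac\gamma\kappa=\frac{2-\alpha}{2\alpha|\Im\lambda|}$, estimates~\eqref{low} and~\eqref{low2} follow from Proposition~\ref{Plow}.
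\end{proof}

\section{Small powers and proof of Theorem~\ref{T2}}\label{sSmall}

In this section, $0<\alpha<\frac43$. Given an integer $M\ge1$, we let $E_M$ be the set of $u_0\in\X$ such that
\[
t^{\frac1\alpha}\|u(t)\|_{L^\infty}\le M\quad\text{for all }t\ge M .
\]

\begin{lem}\label{Lweak}
The set $E_M$ is sequentially closed for the weak topology of $\X$.
\end{lem}

\begin{proof}
Let $u_0^k\in E_M$ converge weakly to $u_0$, let $u^k$ be the corresponding solutions, and let $T>M$. By Proposition~\ref{PC}, $u^k$ is bounded in $L^\infty((0,T),L^2)\cap L^4((0,T),L^\infty)$, and $Ju^k$ is bounded in $L^\infty((0,T),L^2)$. Hence $\partial_tu^k$ is bounded in $L^2((0,T),H^{-2})$, and $u^k$ is bounded in $L^\infty((\tau,T),H^1_{\rm loc})$ for every $\tau>0$.

By Ascoli's theorem, a subsequence converges weakly in $L^2$, uniformly for $t\in[0,T]$, and also locally uniformly on $(0,T]\times\R$. The limit solves~\eqref{NLS} with the initial value $u_0$, and it belongs to the uniqueness class of Proposition~\ref{PC}. The bound that defines $E_M$ passes to the limit on $[M,T]$, and $T$ is arbitrary.
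\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
The upper limit in the statement is finite if and only if $u_0\in\bigcup_ME_M$. Each $E_M$ is closed by Lemma~\ref{Lweak}. By Baire's theorem, it suffices to show that $E_M$ has empty interior. Suppose, on the contrary, that it contains the open ball of $\X$ with center $w$ and radius $\rho>0$.

Let $\|\varphi\|_\X<\rho$ and $k\in\mathbb N$, so that $w+e^{ikx}\varphi\in E_M$. The Galilean transformation $u\mapsto e^{-ikx-ik^2t}u(t,x+2kt)$ preserves the equation and the $L^\infty$ norm. Therefore $e^{-ikx}w+\varphi\in E_M$. Letting $k\to\infty$, we deduce from Lemma~\ref{Lweak} that $\varphi\in E_M$.

Now let $u_0\in\X$ be arbitrary. For $0<\mu<1$, the function $\mu^{2/\alpha}u(\mu^2t,\mu x)$ solves~\eqref{NLS}. Its initial value has norm at most $\mu^{\frac2\alpha-\frac32}\|u_0\|_\X$ in $\X$. Since $\alpha<\frac43$, this is less than $\rho$ for small $\mu$. It follows that $t^{1/\alpha}\|u(t)\|_{L^\infty}\le M$ for $t\ge\mu^2M$. Letting $\mu\to0$, we see that $\|u(1)\|_{L^\infty}\le M$ for every $u_0\in\X$.

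This contradicts the last statement of Proposition~\ref{PC}, applied to a function $\varphi\in\mathcal S(\R)$ with $\|\varphi\|$ small and $\|\varphi\|_{L^\infty}>M$.
\end{proof}

\end{document}
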